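\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Toric periods of irreducible representations of $p$--adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
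\maketitle

\section*{Introduction}

This paper is concerned with the restriction of an irreducible smooth
representation $\pi$ of a reductive $p$--adic group $G$ to a torus $T$.
A character $\chi$ of $T$ is said to occur in $\pi$ if
$\Hom_T(\pi,\chi)\ne0$. For this, $\chi$ must agree with the central
character of $\pi$ on the central elements of $T$, and the basic
question is whether there is any other obstruction. The answer is
classical for infinite--dimensional representations of $GL_2$. There is
no other obstruction if $T$ is split \cite{W}, while for a non--split
torus there is one, given by an epsilon factor \cite{T}, \cite{S}. In
higher rank a torus is far from being a spherical subgroup, and the
methods available for such subgroups do not apply. As far as we know,
the question has remained open for general $\pi$, even for the split
torus.

The closest earlier results concern the relation between invariant
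linear forms and nilpotent orbits. For real groups, Gourevitch and Sayag
\cite{GS} gave a necessary condition for the existence of a form
invariant under a subgroup $H$, in terms of the intersection of $\lie
h^\perp$ with the nilpotent orbit attached to $\pi$. Aizenbud and
Gourevitch \cite{AG} gave a condition of the same kind for the space of
such forms to be finite--dimensional, and asked for necessary conditions
and for non--archimedean analogues. For unipotent subgroups in place of
tori, non--vanishing for generic representations is the subject of a
recent conjecture of Liu and Prasad \cite{LP}.

We prove a sufficient condition. If the wave front set of $\pi$ contains
an element orthogonal to the Lie algebra of $T$ whose stabilizer in $T$
is central, then the center is the only obstruction. This settles the
question for the maximal split torus of a simple group: every compatible
character occurs in every infinite--dimensional $\pi$. It also shows
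that the phenomenon found for non--split tori of $GL_2$ largely
disappears in higher rank. Every compatible character of every maximal
torus occurs, with infinite multiplicity, in each of the following: the
generic representations of groups with no factor of type $A_1$ or $A_2$;
all representations of $GL_n$, $n\ge3$, other than the characters and
the minimal representations; and all infinite--dimensional
representations of $E_8$ and of $SO_m$, $m\ge13$. There is no
restriction on the residue characteristic, on the ramification of $T$,
or on the depth of $\pi$ and $\chi$.

The proof has two ingredients. The first is to count eigenvectors of
small compact subgroups by means of the local character expansion. This
technique is due to Rodier \cite{Ro} and to M{\oe}glin and Waldspurger
\cite{MW}, and the use of such localized vectors in branching problems
is in the spirit of Nelson and Venkatesh \cite{NV}. It shows that
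$\pi$, regarded as a module over a ring of Laurent polynomials coming
from $T$, has positive rank. A module of positive rank need not have any
one--dimensional quotient, and the second ingredient is Casselman's
description of matrix coefficients by Jacquet modules \cite{C}. We use
it to find a single Laurent polynomial which makes all matrix
coefficients compactly supported on $T$ modulo the center.

Section 1 fixes the notation and recalls the results that we quote. In
Section 2 we state the two theorems and reduce the first to two
propositions. Localized vectors are studied in Section 3, and the
propositions are proved in Sections 4 and 5. The last section constructs
the nilpotent elements needed for the second theorem.

\section{Preliminaries}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers
$\lie o$, uniformizer $\varpi$ and residue field of order $q$. Fix a
character $\psi$ of $F$ which is trivial on $\lie o$ but not on
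$\varpi^{-1}\lie o$. Algebraic groups over $F$ are denoted by bold
letters, their groups of $F$--points by the corresponding italic
letters, and their Lie algebras over $F$ by gothic letters.

Let $\bG$ be connected reductive and let $\kappa$ be a non--degenerate
invariant symmetric form on $\lie g$. We write $\perp$ for orthogonal
complements, and for a lattice $\Lambda\subset\lie g$ we set
$\Lambda^*=\{\eta\in\lie g:\kappa(\eta,\Lambda)\subset\lie o\}$. Fix a
lattice $L$ with $[L,L]\subset L$. For large $j$ the exponential map is
a bijection from $\varpi^jL$ onto a compact open subgroup $K_j$ of $G$,
and we normalize Haar measures so that it preserves measure. By the
Campbell--Hausdorff formula there is a constant $c_0$ such that, for
large $j$ and $x,y\in\varpi^jL$,
\begin{align}
\log(\exp x\,\exp y)&\in x+y+\varpi^{2j-c_0}L,\label{ch1}\\
\log\bigl(\exp(x/2)\,\exp y\,\exp(x/2)\bigr)&\in x+y+\varpi^{3j-c_0}L.
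\label{ch2}
\end{align}
The point of \eqref{ch2} is that the symmetric product has no quadratic
term.

There are finitely many nilpotent $G$--orbits $\cO$ in $\lie g$. Each is
a locally closed analytic submanifold, is stable under multiplication by
non--zero squares, and has a boundary consisting of orbits of smaller
dimension. It carries an invariant measure $\mu_\cO$ with a smooth
positive density, which is finite on compact subsets of $\lie g$
\cite{Ra} and satisfies
\begin{equation}\label{homog}
\mu_\cO(a^2A)=|a|^{\dim\cO}\mu_\cO(A),\qquad a\in F^\times .
\end{equation}
For $\phi\in C_c^\infty(\lie g)$ put
$\widehat\phi(\eta)=\int\phi(y)\psi(\kappa(\eta,y))\,dy$.

Throughout, $(\pi,V)$ is an irreducible smooth complex representation of
$G$, and $\widetilde V$ is its smooth dual. The following theorem is due
to Howe and Harish-Chandra \cite[Theorem 16.2]{HC}.

\begin{prop}\label{lce}
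There exist constants $c_\cO$ such that, for every $f\in C_c^\infty(G)$
supported in a sufficiently small neighborhood of $1$,
$$\tr\pi(f)=\sum_\cO c_\cO\int_\cO\widehat{f\circ\exp}\ d\mu_\cO .$$
\end{prop}

The wave front set $\WF(\pi)$ is the union of the closures of the orbits
with $c_\cO\ne0$, and $\dim\WF(\pi)$ is the largest dimension of such an
orbit. If $\WF(\pi)=\{0\}$, then $\dim V^{K_j}$ is constant for large
$j$, and so $V$ is finite--dimensional. We also need the following
results. Part (i) is proved in \cite{Ro}, \cite{MW}, \cite{V}, and part
(ii) in \cite[Section 3]{C}.

\begin{prop}\label{known}\hfill
\begin{enumerate}
\item[(i)] If $\bG$ is quasi--split and $\pi$ is generic, then
$\WF(\pi)$ contains a regular nilpotent element.
\item[(ii)] Let $N$ be the unipotent radical of a parabolic subgroup of
$G$, and let $V(N)$ be the span of the vectors $\pi(n)v-v$. A vector is
in $V(N)$ iff its average over some compact open subgroup of $N$ is
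zero. The space $V/V(N)$ is a finitely generated admissible
representation of a Levi factor. In particular, a central element of the
Levi factor acts on it as a root of a non--zero polynomial.
\end{enumerate}
\end{prop}

Let $\bT$ be an $F$--torus in $\bG$, not necessarily maximal, and let
$\bZ$ be its intersection with the center of $\bG$. Fix a complement
$\lie t'$ of $\lie z$ in $\lie t$ and set $r=\dim\lie t'$. By a weight
we mean a weight of $\bT$ in $\lie g\otimes\overline F$. The weights
generate the character group of $\bT/\bZ$. For $X\in\lie g$, let
$\Sigma(X)$ be the set of weights in which $X$ has a non--zero
component. Nilpotent elements lie in $[\lie g,\lie g]$, so they are
orthogonal to $\lie z$.

\section{Free elements and the characters occurring in $\pi$}

\begin{defn}
An element $X\in\lie g$ is \emph{free} if its stabilizer in
$\bT(\overline F)$ is $\bZ(\overline F)$, or equivalently, if
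$\Sigma(X)$ generates the character group of $\bT/\bZ$. A smooth
character $\chi$ of $T$ is \emph{compatible} with $\pi$ if it agrees on
$Z$ with the central character of $\pi$.
\end{defn}

Our main results are the next two theorems.

\begin{thm}\label{main}
Assume that $\WF(\pi)\cap\lie t^\perp$ contains a free element $X$. Then
$\Hom_T(\pi,\chi)\ne0$ for every compatible $\chi$. If $X$ is in the
closure of an orbit in $\WF(\pi)$ of dimension greater than $2r$, then
all these spaces are infinite--dimensional.
\end{thm}

\begin{thm}\label{apps}
Let $\chi$ be a character of $T$ compatible with $\pi$.
\begin{enumerate}
\item[(i)] Assume that the derived group of $\bG$ is almost simple over
$F$, that $\pi$ is infinite--dimensional and that $\bT$ is a maximal
split torus. Then $\Hom_T(\pi,\chi)\ne0$, and this space is
infinite--dimensional if $\dim\WF(\pi)>2r$.
\item[(ii)] Let $\bT$ be any maximal $F$--torus. Then $\Hom_T(\pi,\chi)$
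is infinite--dimensional in each of the following cases.
\begin{enumerate}
\item[(a)] $\bG$ is quasi--split and not a torus, its absolute root
system has no component of type $A_1$ or $A_2$, and $\pi$ is generic.
\item[(b)] $\bG=GL_n$, $n\ge3$, and $\WF(\pi)$ contains a matrix of rank
at least two.
\item[(c)] $\bG$ is the special orthogonal group of a non--degenerate
quadratic space of dimension $m\ge13$, and $\pi$ is
infinite--dimensional.
\item[(d)] $\bG$ is simple of type $E_8$ and $\pi$ is
infinite--dimensional.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
If $\bG$ is split, the inequality in (i) is automatic outside types $A$
and $C$, since the minimal nilpotent orbit has dimension $2h^\vee-2$,
where $h^\vee$ is the dual Coxeter number. By \cite[II.2]{MW}, the
representations excluded in (b) are the irreducible subquotients of
those induced from characters of the parabolic subgroup of type
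$(n-1,1)$. Some hypothesis is needed there. If $E/F$ is a field
extension of degree $n$, then $E^\times/F^\times$ acts simply
transitively on $\mathbb P^{n-1}(F)$, and so the trivial character of
$E^\times$ does not occur in $C^\infty(\mathbb P^{n-1}(F))/\mathbb C$.
Similarly, type $A_1$ has to be excluded in (a) by \cite{T}, \cite{S}.
For non--split tori we do not classify the exceptions outside the cases
(a)--(d).
\end{rem}

Fix a compatible $\chi$ and set $\rho(t)=\chi(t)^{-1}\pi(t)$ for $t\in
T$. This is a smooth representation of $T/Z$. Let
$$T^1=\{t\in T:|\alpha(t)|=1\ \text{for every weight }\alpha\},\qquad
\Gamma=T/T^1,\qquad R=\mathbb C[\Gamma].$$
The group $T^1/Z$ is compact and $\Gamma$ is free abelian of finite
rank, so $R$ is a ring of Laurent polynomials. Let $M\subset V$ be the
space of $\rho(T^1)$--invariant vectors, and let $P:V\to M$ be the
average of $\rho$ over $T^1/Z$. Then $M$ is an $R$--module and
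\begin{equation}\label{fibre}
\Hom_T(\pi,\chi)=(M/\lie mM)^*,
\end{equation}
where $\lie m$ is the augmentation ideal of $R$. Let $\rank
M\in\{0,1,\dots,\infty\}$ be the supremum of the sizes of finite
$R$--linearly independent subsets of $M$. Theorem \ref{main} follows by
combining \eqref{fibre} with two propositions.

\begin{prop}\label{rankprop}
Let $X$ be a free element of $\WF(\pi)\cap\lie t^\perp$, and let $d$ be
the largest dimension of an orbit $\cO$ with $c_\cO\ne0$ and
$X\in\overline\cO$. Then $\rank M\ge1$, and $\rank M=\infty$ if $d>2r$.
\end{prop}

\begin{prop}\label{multprop}
For all $\pi$, $T$ and compatible $\chi$ we have $\dim M/\lie mM\ge\rank
M$.
\end{prop}

These are established in Sections 4 and 5. The first of them depends on
a family of vectors whose translates under $T$ can be told apart, which
we construct next.

\section{Localized vectors}

Let $X$ and $d$ be as in Proposition \ref{rankprop}, and fix an orbit
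$\cO$ of dimension $d$ with $c_\cO\ne0$ and $X\in\overline\cO$. By the
maximality of $d$, the orbit $\cO$ does not meet the closure of any
other orbit $\cO'$ with $c_{\cO'}\ne0$.

Since $X$ is free, $\ad X$ is injective on $\lie t'$. As
$\kappa([y,X],h)=\kappa(y,[X,h])$, it follows that the map
\begin{equation}\label{submersion}
\lie g\to(\lie t')^*,\qquad y\mapsto\kappa([y,X],\,\cdot\,),
\end{equation}
is surjective.

\begin{lem}\label{move}
The set $\cO\cap\lie t^\perp$ contains a free element.
\end{lem}

\begin{proof}
By the surjectivity of \eqref{submersion} and the implicit function
theorem, for every $X'$ close to $X$ there is a small $y\in\lie g$ such
that $X''=\Ad(\exp y)X'$ is orthogonal to $\lie t'$. Take $X'\in\cO$.
Then $X''\in\cO\cap\lie t^\perp$. If $X'$ is close enough to $X$, then
$\Sigma(X'')\supset\Sigma(X)$, and hence $X''$ is free.
\end{proof}

We may therefore assume from now on that $X\in\cO$.

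\begin{lem}\label{proper}
There is an integer $c\ge0$ with the following property for all large
$j$. If $t\in T$ and $\Ad(t)(X+\varpi^jL^*)$ meets $X+\varpi^jL^*$, then
$t\in Z\exp(\varpi^{j-c}L\cap\lie t')$.
\end{lem}

\begin{proof}
Work over a finite extension of $F$ splitting $\bT$, with a basis of
weight vectors. For $\alpha\in\Sigma(X)$, choose a coordinate of weight
$\alpha$ which does not vanish at $X$. Both $X'$ and $\Ad(t)X'$ lie in
$X+\varpi^jL^*$ for some $X'$, and comparing this coordinate gives
$|\alpha(t)-1|=O(q^{-j})$. The same estimate then holds for all $\alpha$
in the group generated by $\Sigma(X)$, which is the character group of
$\bT/\bZ$. So the image of $t$ in $(\bT/\bZ)(F)$ is within $O(q^{-j})$
of the identity. The exponential map is an analytic isomorphism from a
neighborhood of $0$ in $\lie t'$ to a neighborhood of the identity in
$(\bT/\bZ)(F)$. Hence $t$ has the same image as $\exp h$ for some
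$h\in\lie t'$ of size $O(q^{-j})$, and $t\exp(-h)\in Z$.
\end{proof}

For the rest of this section and the next, $k$ is a sufficiently large
integer. Set
$$\xi=\varpi^{-10k}X\in\cO,\qquad\Lambda=\varpi^{6k}L,\qquad
\lie c=\varpi^{4k-c}L\cap\lie t',\qquad C=\exp\lie c .$$
Then $C$ is a compact subgroup of $T$ on which $\chi$ is trivial, and
$ZC$ is open in $T^1$. Note that
\begin{equation}\label{ball}
\xi+\Lambda^*=\varpi^{-10k}(X+\varpi^{4k}L^*).
\end{equation}
By \eqref{ch1}, the function $\exp y\mapsto\psi(\kappa(\xi,y))$ is a
character of $K_{6k}=\exp\Lambda$. Define operators on $V$ by
$$e=\frac1{\vol\Lambda}\int_\Lambda\psi(-\kappa(\xi,y))\,\pi(\exp y)\,dy,
\qquad e_C=\frac1{\vol\lie c}\int_{\lie c}\pi(\exp h)\,dh .$$
Both are projections, and $eV$ is finite--dimensional since $\pi$ is
admissible.

\begin{lem}\label{support}
If $t\in T$ and $e\pi(t)e\ne0$, then $t\in ZC$.
\end{lem}

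\begin{proof}
For $y\in\Lambda\cap\Ad(t)\Lambda$, compute $e\pi(\exp y)\pi(t)e$ by
absorbing $\exp y$ first on the left and then on the right. This gives
$\psi(\kappa(\xi,y))=\psi(\kappa(\Ad(t)\xi,y))$. Therefore
$$\xi-\Ad(t)\xi\in(\Lambda\cap\Ad(t)\Lambda)^*=\Lambda^*+\Ad(t)\Lambda^*,$$
which says that $\Ad(t)(\xi+\Lambda^*)$ meets $\xi+\Lambda^*$. Now use
\eqref{ball} and Lemma \ref{proper}.
\end{proof}

\begin{prop}\label{trace}
Let $\Omega=\{\eta\in\xi+\Lambda^*:\kappa(\eta,\lie c)\subset\lie o\}$.
Then $\tr(e_Ce)=c_\cO\,\mu_\cO(\Omega)$.
\end{prop}

\begin{proof}
Fix $h\in\lie c$ and put $g=\exp(h/2)$. We have
$$\tr(\pi(\exp h)e)=\tr(\pi(g)e\pi(g))=\tr\pi(f),$$
where $f$ is supported on $gK_{6k}g$ and $f(g\exp(y)g)=
\psi(-\kappa(\xi,y))/\vol\Lambda$ for $y\in\Lambda$. By \eqref{ch2},
$$\log(g\exp(y)g)=h+y+y',\qquad y'\in\varpi^{12k-3c-c_0}L .$$
As $k$ is large, $y'\in\Lambda$ and $\kappa(\xi,y')\in\lie o$. Thus
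$gK_{6k}g\subset\exp(h+\Lambda)$, and equality holds because the two
sets are compact, open and of the same measure. Since $\kappa(\xi,h)=0$,
we find that $f\circ\exp$ is the function
$\psi(-\kappa(\xi,\cdot))/\vol\Lambda$ on $h+\Lambda$, extended by zero.
Its Fourier transform is the function $\psi(\kappa(\cdot,h))$ on
$\xi+\Lambda^*$, extended by zero.

The set $X+\varpi^{4k}L^*$ meets no orbit $\cO'\ne\cO$ with
$c_{\cO'}\ne0$. Orbits are stable under squares, so by \eqref{ball} the
same is true of $\xi+\Lambda^*$. Proposition \ref{lce} now gives
$$\tr(\pi(\exp h)e)=c_\cO\int_{\xi+\Lambda^*}\psi(\kappa(\eta,h))\,
d\mu_\cO(\eta),$$
and it remains to average over $h\in\lie c$.
\end{proof}

\section{Proof of Proposition \ref{rankprop}}

Let $Q=e\,e_C\,e$, regarded as an operator on $eV$.

\begin{lem}\label{rankQ}
We have $\rank M\ge\rank Q\ge\tr Q\ge0$.
\end{lem}

\begin{proof}
The compact group $K_{4k-c}$ contains $K_{6k}$ and $C$, and it preserves
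a positive definite Hermitian form on $V$. For this form $e$ and $e_C$
are orthogonal projections. So $Q$ is self--adjoint with eigenvalues in
$[0,1]$, and $\rank Q\ge\tr Q\ge0$.

Let $v\in eV$ and $t\in T$. Then $e\rho(t)Pv$ is the average of
$e\rho(ts)ev$ over $s\in T^1/Z$. By Lemma \ref{support},
\begin{equation}\label{delta}
e\rho(t)Pv=0\quad\text{if }t\notin T^1,\qquad ePv=\delta\,Qv,
\end{equation}
where $\delta>0$ is the proportion of $T^1/Z$ occupied by $ZC/Z$. Choose
$v_1,\dots,v_n\in eV$ such that the vectors $Qv_i$ are linearly
independent, and suppose that $\sum_ia_iPv_i=0$ with
$a_i=\sum_{\gamma\in\Gamma}a_{i,\gamma}\gamma\in R$. Applying
$e\rho(\gamma)^{-1}$ and using \eqref{delta}, we get
$\sum_ia_{i,\gamma}Qv_i=0$ for each $\gamma$. Hence all $a_i$ are zero,
and the elements $Pv_i$ are independent over $R$.
\end{proof}

\begin{lem}\label{volume}
There exists $a>0$, independent of $k$, such that
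$\mu_\cO(\Omega)\ge a\,q^{k(d-2r)}$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_r$ be a basis of the lattice $L\cap\lie t'$ and put
$u_i(\eta)=\kappa(\eta,h_i)$. Then
$$\varpi^{10k}\Omega=\{\eta\in X+\varpi^{4k}L^*:
u_i(\eta)\in\varpi^{6k+c}\lie o,\ 1\le i\le r\}.$$
The functions $u_i$ vanish at $X$. By the surjectivity of
\eqref{submersion}, their restrictions to $\cO$ have independent
differentials at $X$, so they extend to a system of analytic coordinates
$u_1,\dots,u_d$ on $\cO$ centered at $X$. For a suitable constant $c'$,
the set $\varpi^{10k}\Omega$ contains the box
$$|u_i|\le q^{-6k-c'}\quad(i\le r),\qquad|u_i|\le q^{-4k-c'}\quad(i>r).$$
Its measure is thus at least $a\,q^{-6kr-4k(d-r)}$ for some $a>0$. By
\eqref{homog}, the measure of $\Omega$ is $q^{5kd}$ times that of
$\varpi^{10k}\Omega$, and the lemma follows.
\end{proof}

We can now finish the proof. By Proposition \ref{trace} we have $\tr
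Q=\tr(e_Ce)=c_\cO\mu_\cO(\Omega)$. This number is non--zero by Lemma
\ref{volume} and non--negative by Lemma \ref{rankQ}, so $c_\cO>0$ and
$$\rank M\ge c_\cO\,a\,q^{k(d-2r)}>0$$
for all large $k$. Letting $k$ tend to infinity gives the assertion for
$d>2r$.\hfill\qedsymbol

\section{Proof of Proposition \ref{multprop}}

\begin{lem}\label{Delta}
There is a non--zero $\Delta\in R$ such that, for all $v\in M$ and
$\tilde v\in\widetilde V$, the function
$\gamma\mapsto\langle\rho(\gamma)\Delta v,\tilde v\rangle$ on $\Gamma$
has finite support.
\end{lem}

\begin{proof}
If $\Gamma$ is trivial, take $\Delta=1$. Otherwise, let $\lie a$ be the
real vector space spanned by the $F$--rational cocharacters of $\bT$,
taken modulo the common kernel of the weights. For $t\in T$ define
$\nu(t)\in\lie a$ by $\langle\alpha,\nu(t)\rangle=\val\alpha(t)$ for all
weights $\alpha$. Then $\nu$ identifies $\Gamma$ with a discrete
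subgroup of $\lie a$. The weights which are non--zero on $\lie a$ divide
it into finitely many closed chambers, each of which is a rational
polyhedral cone containing no line. Choose a non--zero $F$--rational
cocharacter on each extremal ray of each chamber, and let $\mathcal L$
be the resulting finite set.

For $\lambda\in\mathcal L$, let $N_\lambda$ be the unipotent radical of
the parabolic subgroup defined by $\lambda$. Its Lie algebra involves
the weights with $\langle\alpha,\lambda\rangle>0$. The element
$z_\lambda=\lambda(\varpi)$ is central in a Levi factor. By Proposition
\ref{known}(ii) there is a non--zero polynomial $f_\lambda$ with
$f_\lambda(\rho(z_\lambda))V\subset V(N_\lambda)$. Since $z_\lambda$ has
infinite order in $\Gamma$, the element
$$\Delta=\prod_{\lambda\in\mathcal L}f_\lambda(z_\lambda)$$
is non--zero in $R$. The torus $T$ normalizes $N_\lambda$, so it
preserves $V(N_\lambda)$. Hence $\Delta v\in V(N_\lambda)$ for all $v\in
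M$ and $\lambda\in\mathcal L$.

Fix $v$ and $\tilde v$. For each $\lambda$, the average of $\Delta v$
over some compact subgroup $N_\lambda^0\subset N_\lambda$ is zero. It
follows that $\langle\rho(t)\Delta v,\tilde v\rangle=0$ whenever
$tN_\lambda^0t^{-1}$ fixes $\tilde v$. There is a constant $A$ such that
this happens as soon as
\begin{equation}\label{deep}
\val\alpha(t)\ge A\quad\text{for all weights $\alpha$ with }
\langle\alpha,\lambda\rangle>0 .
\end{equation}
Given $t$, write $\nu(t)=\sum x_\lambda\lambda$ with $x_\lambda\ge0$,
where $\lambda$ runs over the elements of $\mathcal L$ in one chamber. A
weight which is positive on one of these $\lambda$ is non--negative on
the whole chamber, and so satisfies $\val\alpha(t)\ge x_\lambda$. For
all but finitely many classes in $\Gamma$, some $x_\lambda$ is at least
$A$. Then \eqref{deep} holds, and the lemma is proved.
\end{proof}

By the lemma, each $\tilde v\in\widetilde V$ defines an $R$--linear map
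$$\varphi_{\tilde v}:M\to R,\qquad\varphi_{\tilde v}(v)=
\sum_{\gamma\in\Gamma}\langle\rho(\gamma)^{-1}\Delta v,\tilde v\rangle\,
\gamma .$$
A vector $v$ which is killed by all these maps satisfies $\Delta v=0$.

Let $v_1,\dots,v_n\in M$ be independent over $R$, and let $\mathcal K$
be the field of fractions of $R$. We claim that the vectors
$(\varphi_{\tilde v}(v_1),\dots,\varphi_{\tilde v}(v_n))$, $\tilde
v\in\widetilde V$, span $\mathcal K^n$. If not, there are $a_i\in R$,
not all zero, such that $\varphi_{\tilde v}(\sum a_iv_i)=0$ for all
$\tilde v$. Then $\sum\Delta a_iv_i=0$, which is a contradiction.

We can therefore choose $n$ of the maps $\varphi_{\tilde v}$ so that the
resulting map $M\to R^n$ has an image $M'$ of rank $n$. As $R$ is
Noetherian, $M'$ is finitely generated, and Nakayama's lemma gives $\dim
M'/\lie mM'\ge n$. Since $M'/\lie mM'$ is a quotient of $M/\lie mM$, the
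proposition follows.\hfill\qedsymbol

\section{Proof of Theorem \ref{apps}}

In each case we exhibit a free element of $\WF(\pi)\cap\lie t^\perp$ and
apply Theorem \ref{main}. We use standard facts on relative root systems
\cite{BT} and on nilpotent orbits \cite{CM}. We also use that $G$ is
Zariski dense in $\bG$.

\begin{lem}\label{highest}
Assume that the derived group of $\bG$ is almost simple over $F$ and
isotropic. Let $\mathbf S$ be a maximal split torus and let $\theta$ be
the highest relative root. The closure of any non--zero nilpotent orbit
$\cO$ contains a non--zero element of the root space $\lie g_\theta$.
\end{lem}

\begin{proof}
The span of $\cO$ is a non--zero ideal contained in $[\lie g,\lie g]$,
so it is equal to $[\lie g,\lie g]$. Hence some $X'\in\cO$ has a
non--zero component $X_\theta$ in $\lie g_\theta$. Let $\lambda$ be a
strictly dominant cocharacter of $\mathbf S$. The elements
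$u^{-2\langle\theta,\lambda\rangle}\Ad(\lambda(u^2))X'$, $u\in
F^\times$, lie in $\cO$, and they tend to $X_\theta$ as $|u|\to\infty$.
\end{proof}

\medskip\noindent{\bf The maximal split torus.}
Since $\pi$ is infinite--dimensional, $\WF(\pi)\ne\{0\}$ and the derived
group is isotropic. Let $\cO\subset\WF(\pi)$ be an orbit of maximal
dimension, and let $X_\theta\in\overline\cO$ be given by Lemma
\ref{highest} with $\mathbf S=\bT$. The coroot $\theta^\vee$ defines a
grading $\lie g=\bigoplus_{i=-2}^2\lie g(i)$ with $\lie g(2)=\lie
g_\theta$. It is the neutral element of an $sl_2$--triple containing
$X_\theta$, so $\ad X_\theta:\lie g(-1)\to\lie g(1)$ is injective.

The map $\gamma\mapsto\theta-\gamma$ is an involution on the roots of
degree one. Let $\Psi$ contain exactly one root from each of its orbits,
and choose $0\ne y_\gamma\in\lie g_{-\gamma}$ for $\gamma\in\Psi$. These
elements commute, because a sum of two roots of degree one is a root
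only if it equals $\theta$. Set
$$y=\sum_{\gamma\in\Psi}y_\gamma,\qquad
X=\Ad(\exp y)X_\theta\in\overline\cO .$$
For $h\in\lie t$, the element $[y,h]$ is a combination of the
$y_\gamma$. So $\Ad(\exp(-y))h=h-[y,h]$, which has no component in $\lie
g(-2)$. It follows that $\kappa(X,h)=0$, that is, $X\in\lie t^\perp$.

The components of $X$ of degrees $2$ and $1$ are $X_\theta$ and
$\sum_\gamma[y_\gamma,X_\theta]$. Thus $\Sigma(X)$ contains $\theta$ and
all $\theta-\gamma$ with $\gamma\in\Psi$, and the group generated by
$\Sigma(X)$ contains every root of non--zero degree. The subalgebra
generated by the spaces $\lie g(i)$, $i\ne0$, is an ideal, and hence is
$[\lie g,\lie g]$. So every root is a sum of roots of non--zero degree,
and $X$ is free. This proves (i).

\medskip\noindent{\bf Generic representations.}
By Proposition \ref{known}(i), $\WF(\pi)$ contains a regular nilpotent
element $X_0$. Let $\mathbf N$ be the unipotent radical of the Borel
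subgroup containing it. By \cite{K}, the $\mathbf N$--orbit of $X_0$ is
$X_0+[\lie n,\lie n]$. This is also true on $F$--points, since the
stabilizer is unipotent and so has trivial Galois cohomology. We claim
that there is $g\in G$ for which the map
\begin{equation}\label{transverse}
[\lie n,\lie n]\to(\lie t')^*,\qquad x\mapsto\kappa(\Ad(g)x,\,\cdot\,),
\end{equation}
is surjective. This is a Zariski open condition on $g$. So it is enough
to satisfy it over $\overline F$, where we may assume that $\bT$
normalizes $\mathbf N$.

There exist $r$ linearly independent positive roots
$\beta_1,\dots,\beta_r$, none of which is simple. To see this, we may
assume that the root system is irreducible. Let $\epsilon$ be a linear
form which takes the values $\pm1$ on the simple roots, with opposite
signs at adjacent nodes. The sums of two adjacent simple roots span the
kernel of $\epsilon$. Outside types $A_1$ and $A_2$ there is also a root
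of height three, and $\epsilon$ takes an odd value on it.

Let $e_\beta$ denote a root vector and put $y=\sum_ie_{-\beta_i}$. For
$h\in\lie t'$ we have
$$\kappa(\Ad(\exp sy)e_{\beta_i},h)=
-s\,\beta_i(h)\,\kappa(e_{\beta_i},e_{-\beta_i})+O(s^2).$$
Hence \eqref{transverse} is surjective for $g=\exp sy$ and general $s$,
which proves the claim.

By the claim, $\Ad(g)(X_0+[\lie n,\lie n])\subset\WF(\pi)$ contains an
element $X\in\lie t^\perp$. The centralizer of a regular nilpotent
element is the product of the center and a unipotent group, so $X$ is
free. The dimension of its orbit is the number of roots, which is at
least $4r$. This proves (ii)(a).

\medskip\noindent{\bf The group $GL_n$.}
Here $T=E^\times$ acts on $E\cong F^n$, where $E$ is an \'etale algebra
of degree $n$, and $r=n-1$. Let $a$ generate $E$, let $f$ be its minimal
polynomial, and put $b=f'(a)^{-1}$. By Euler's formula, $\tr(a^ib)$ is
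$0$ for $0\le i\le n-2$ and is $1$ for $i=n-1$. Define an endomorphism
of $E$ of rank two by
$$X(x)=\tr(abx)-\tr(bx)\,a .$$
Its image is spanned by $1$ and $a$, and $X(1)=0$. Moreover $X(a)=0$ if
$n\ge4$, while $X(a)=1$ if $n=3$. So $X$ is nilpotent, of Jordan type
$(2,2,1^{n-4})$ if $n\ge4$ and of type $(3)$ if $n=3$. Such a matrix is
in the closure of every nilpotent orbit of rank at least two, and
therefore $X\in\WF(\pi)$.

Over $\overline F$, let $a_i$ and $b_i$ be the coordinates of $a$ and
$b$ in a basis of idempotents. The matrix of $X$ has entries
$(a_j-a_i)b_j$. The diagonal entries vanish and the others do not, so
$X$ is a free element of $\lie t^\perp$. The dimension of its orbit is
$4n-8$ if $n\ge4$ and $6$ if $n=3$. In both cases it exceeds $2r$, which
proves (ii)(b).

\medskip\noindent{\bf Orthogonal groups.}
Let $W$ be the quadratic space and identify $\lie g$ with
$\bigwedge^2W$, so that $\kappa(v\wedge w,h)$ is a fixed non--zero
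multiple of $(hv,w)$. Recall that every quadratic form over $F$ in at
least five variables is isotropic. In particular, the Witt index of $W$
is at least five. By Lemma \ref{highest} and Witt's theorem, $\WF(\pi)$
contains all the elements $v\wedge w$ such that $v,w$ span a totally
isotropic plane. They form an orbit of dimension $2m-6>2r$.

Over $\overline F$, the space $W$ is the sum of weight lines $W_i$,
where $i=\pm1,\dots,\pm r$, and also $i=0$ if $m$ is odd. The rational
isotropic vectors are Zariski dense in the isotropic cone. So there is
an isotropic $v\in W$ all of whose components $v_i$ are non--zero. Put
$U=(\lie tv)^\perp$. Over $\overline F$ it has an orthogonal basis
consisting of the anisotropic vectors $u_i=v_i+v_{-i}$, $1\le i\le r$,
together with $u_0=v_0$ if $m$ is odd. Thus $U$ is non--degenerate of
dimension $m-r\ge7$, and it contains $v=\sum u_i$.

The quadratic space $(U\cap v^\perp)/Fv$ is non--degenerate of dimension
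at least five, and hence isotropic. So the rational isotropic vectors
$w=\sum a_iu_i$ of $U\cap v^\perp$ are Zariski dense in an irreducible
cone which spans this space. None of the linear forms $a_i-a_j$, $i\ne
j$, vanishes identically on $U\cap v^\perp$. We can therefore choose $w$
with the $a_i$ distinct. Then $X=v\wedge w$ lies in $\WF(\pi)\cap\lie
t^\perp$. Its components in the root spaces are
$(a_{|j|}-a_{|i|})\,v_i\wedge v_j$, $|i|\ne|j|$, and these are all
non--zero. So $X$ is free, which proves (ii)(c).

\medskip\noindent{\bf The group $E_8$.}
This group is split over $F$, and $r=8$. Let $\mathbf O$ be the minimal
nilpotent orbit over $\overline F$; its dimension is $58$. Its
$F$--points form a single $G$--orbit, because $G$ is transitive on the
$F$--points of the flag variety $\mathbb P(\mathbf O)$ and a split
maximal torus acts on $\lie g_\theta$ by all scalars. By Lemma
\ref{highest}, this orbit lies in $\WF(\pi)$.

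In the split subalgebra $\lie{so}_{16}$, fix an isotropic vector $v$ of
the standard module and let $\lie v=v\wedge v^\perp\cong v^\perp/Fv$.
This is a quadratic space of dimension $14$ whose non--zero isotropic
vectors lie in $\mathbf O$. They define a quadric $\mathbf
Q\subset\mathbb P(\mathbf O)$ of dimension $12$.

An element $X\in\mathbf O$ which is not free is fixed by some $t\ne1$ in
$\bT(\overline F)$. It therefore lies in one of finitely many proper
reductive subalgebras $\lie l$ containing $\lie t$. Since $[X,[X,\lie
l]]\subset\overline FX$, it is in the minimal orbit of one simple factor
of $\lie l$. Such a factor is simply laced with Coxeter number $h\le18$,
so this orbit has dimension $2h-2\le34$. Thus the non--free points of
$\mathbb P(\mathbf O)$ lie in a closed subset of dimension at most $33$.
As $12+33<57$, a general translate $\Ad(g)\mathbf Q$ misses this subset
\cite{Kl}, and we may take $g\in G$.

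The space $\Ad(g)\lie v\cap\lie t^\perp$ has dimension at least $6$. So
it contains a non--zero isotropic vector $X$, which is a free element of
$\WF(\pi)\cap\lie t^\perp$. Since $58>2r$, this proves (ii)(d) and
completes the proof of the theorem.\hfill\qedsymbol

\end{document}
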